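\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\IF}{\mathbb F}
\newcommand{\Tau}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Autf}{\mathrm{Autf}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A counterexample to Lascar's small index conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Lascar's conjecture on subgroups of small index in the group $\Autf(M)$ of strong automorphisms of a countable saturated structure $M$. Namely, we construct a countable saturated superstable structure $M$ and a subgroup of index two in $\Autf(M)$ which contains none of the groups $\Autf_A(M)$ of strong automorphisms over finite sets $A\subset M$. We also prove that the natural topologies on groups of strong automorphisms are not algebraically determined: two countable saturated superstable structures can have isomorphic groups of strong automorphisms which are not topologically isomorphic, either in Lascar's topology or in the topology of pointwise convergence.
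\end{abstract}
\maketitle

\section{Introduction}

This paper settles in the negative a conjecture of Daniel Lascar on the relation between the algebraic and the topological structure of automorphism groups of countable saturated structures. We write $\Aut(M)$ for the automorphism group of a structure $M$, $\Aut_A(M)$ for the pointwise stabilizer of a set $A\subset M$, and $\cc$ for the cardinality of the continuum.

Every permutation group carries the topology $\Tau_p$ of pointwise convergence. Banakh, Guran and Protasov \cite{BGP} showed that this topology is algebraically determined whenever the group contains all finitely supported permutations. For the automorphism group of a countable structure $M$, the principal way to recover $\Tau_p$ is the {\em small index property}, which says that all subgroups of index $<\cc$ are open. It holds for a set without structure \cite{DNT}, for the random graph and the $\w$-stable $\w$-categorical structures \cite{HHLS}, and for all Polish groups with ample generics \cite{KR}. It fails for the countable saturated algebraically closed field of characteristic zero (see \cite[\S2]{ICM}) and for an $\w$-categorical structure of Evans and Hewitt \cite{EH}.

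In these counterexamples the non-open subgroups are pulled back from the Galois group of the theory. This group disappears when one passes to strong automorphisms \cite{L82}. For $A\subset M$ let $\Autf_A(M)$ be the group generated by the stabilizers $\Aut_N(M)$ of the elementary submodels $N\prec M$ containing $A$, and put $\Autf(M)=\Autf_\emptyset(M)$. The groups $\Autf_A(M)$ with $A$ finite form a base at the identity of a group topology $\Tau_a$, which we call {\em Lascar's topology}. In his address to the International Congress of 2002, Lascar \cite[Conjecture 6]{ICM} proposed that Galois groups are the only obstacle to the small index property:

\begin{conjecture}[Lascar]\label{conj}
If $M$ is a countable saturated structure, then every subgroup of index $<\cc$ in $\Autf(M)$ contains $\Autf_A(M)$ for some finite set $A\subset M$.
\end{conjecture}

Lascar \cite{L92} proved the conjecture for almost strongly minimal structures. Its analogue for saturated structures of uncountable cardinality $\lambda=\lambda^{<\lambda}$ is a theorem of Lascar and Shelah \cite{LS}. We shall show that the conjecture fails already for superstable theories and subgroups of index two.

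\begin{theorem}\label{main}
There are a countable saturated structure $M$ in a countable language, with superstable theory, and a subgroup $H$ of index $2$ in $\Autf(M)$ such that every finite set $A\subset M$ lies in a saturated submodel $N\prec M$ with $\Aut_N(M)\not\subset H$. Moreover, $\Autf_A(M)=\Aut_{\acl(A)}(M)$ for every finite set $A\subset M$.
\end{theorem}

So the conjecture cannot be rescued by defining strong automorphisms through saturated submodels, strong types or Lascar strong types: in this example all these definitions agree. In Section~\ref{s:top} we show further that the abstract group $\Autf(M)$ determines neither $\Tau_a$ nor $\Tau_p$, even up to isomorphism.

The idea is as follows. To each vertex of a graph we attach a torsor of the compact group $Z=\IF_2^\w$, and to each arrow an isomorphism of torsors. In a countable model only a countable subgroup $E\subset Z$ occurs as holonomy along cycles. A strong automorphism therefore shifts the torsors over a connected component by elements of a single coset of $E$, and this gives a homomorphism to $Z/E$. The homomorphism is invisible in the Galois group, since $E=Z$ in large saturated models. The use of groupoids of torsors in stable theories is due to Hrushovski \cite{Hr} and to Goodrick and Kolesnikov \cite{GK}. To keep the number of types countable we use that $Z$ is a small profinite group in the sense of Newelski \cite{New}. Discontinuous splittings of central extensions, which appear in Section~\ref{s:top}, were exploited by Evans and Hewitt \cite{EH}.

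\section{Saturated structures built from labelled graphs}\label{s:str}

In this section we construct the structures studied in the rest of the paper.

Let $Z=\IF_2^\w$, $Z_n=\IF_2^n$, and let $z|n$ denote the first $n$ coordinates of a sequence $z$. Let $E\subset Z$ be the subspace of finitely supported sequences. Fix a non-empty closed set $Y\subset Z$ such that either $Y=Z$ or $Y\subset E$, and put $D=Y\cap E$ and $Y_n=\{y|n:y\in Y\}$. The case needed for Theorem~\ref{main} is $Y=Z$.

A {\em labelled graph} $\G$ consists of
\begin{itemize}
\item a set $V$ of {\em vertices}, each vertex $a$ having a {\em colour} $c(a)\in Y$;
\item a set $R$ of {\em long arrows}, each $r\in R$ having a source and a target, which are vertices of the same colour, and a {\em label} $\ell(r)\in Z$ (loops and parallel arrows are allowed);
\item a set $J$ of {\em dummies}.
\end{itemize}
For vertices $a,b$ of different colours let $\nu(a,b)$ be the largest $n$ with $c(a)|n=c(b)|n$. A {\em short arrow} from $a$ to $b$ is a triple $r=(a,b,e)$ with $e\in Z_{\nu(a,b)}$, and its label is $\ell(r)=e$. The elements of the sets $P_n=V\times Z_n$ are called {\em points}.

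We associate with $\G$ a relational structure $M(\G)$. Its universe is the disjoint union of the sets $Z_n$, $Y_n$, $P_n$ ($n\in\w$), the set $V$, the set of all arrows, and the set $J$. Each of these parts except $J$ is named by a unary predicate. There is no predicate separating long arrows from short ones. The other relations are the graphs of the following maps:
\begin{itemize}
\item the addition of $Z_n$ and its action $z\cdot(a,x)=(a,x+z)$ on $P_n$;
\item the restrictions $Z_{n+1}\to Z_n$, $Y_{n+1}\to Y_n$, $P_{n+1}\to P_n$ and the projections $P_n\to V$;
\item the maps $c_n:V\to Y_n$, $a\mapsto c(a)|n$, and the source and target maps;
\item the {\em transports} $\theta_n(r,(a,x))=(b,x+\ell(r)|n)$, defined when $r$ is an arrow from $a$ to $b$, $c_n(a)=c_n(b)$ and $x\in Z_n$.
\end{itemize}
The dummies carry no structure. They are needed only because a saturated model has elements outside all the unary predicates.

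Let $\G_Y$ be the labelled graph with $V=D\times\w$, $c(d,k)=d$ and $J=\w$, whose long arrows are the quadruples
$$(a,b,e,i),\qquad c(a)=c(b),\quad e\in E,\quad i\in\w,$$
with source $a$, target $b$ and label $e$. Put $M_Y=M(\G_Y)$.

A subgraph $\G\subset\G_Y$ is called {\em abundant} if it has infinitely many dummies, its colours form a dense subset of $Y$, each of these colours is taken by infinitely many of its vertices, and for any vertices $a,b$ of $\G$ of the same colour and any $e\in E$ it has infinitely many arrows from $a$ to $b$ with label $e$.

\begin{theorem}\label{t:sat}
The countable structure $M_Y$ is saturated and its theory is superstable. For every abundant subgraph $\G\subset\G_Y$ the structure $M(\G)$ is an elementary submodel of $M_Y$, which is saturated if $Y=Z$.
\end{theorem}

We split the proof into three lemmas. A bijection $\gamma:Z\to Z$ is an {\em isometry} if it induces a bijection $\gamma_k$ of $Z_k$ for every $k$.

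\begin{lemma}\label{l:move}
Let $F\subset E$ be finite and $m\in\w$.
\begin{enumerate}
\item For every $z\in Z$ there is a linear isometry $\gamma$ fixing $F$ pointwise such that $\gamma_m=\mathrm{id}$ and $\gamma(z)\in E$.
\item For every $y\in Z\setminus F$ and every dense set $D'\subset Z$ there is an isometry $\eta$ fixing $F$ pointwise such that $\eta_m=\mathrm{id}$ and $\eta(y)\in D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume that $z\notin E$ and that $F$ is a subspace. Choose $n\ge m$ with $z|n\notin F|n$, and a linear functional $\xi$ on $Z_n$ which vanishes on $F|n$ but not at $z|n$. Let $w$ be obtained from $z$ by replacing its first $n$ coordinates with zeros. Then $\gamma(x)=x+\xi(x|n)w$ is a linear involution which fixes $F$, does not change the first $n$ coordinates, and sends $z$ to $z+w\in E$. It is an isometry, since $x|k=0$ implies $\gamma(x)|k=0$ both for $k\le n$ and for $k>n$.

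2. Choose $n\ge m$ with $y|n\notin F|n$, and $d\in D'$ with $d|n=y|n$. Put $\eta(x)=x+y+d$ if $x|n=y|n$, and $\eta(x)=x$ otherwise.
\end{proof}

Let $T_Y$ be the first-order theory with the following axioms.
\begin{itemize}
\item[(A1)] The unary predicates are pairwise disjoint, and the other relations are graphs of maps between the appropriate parts, total except for the $\theta_n$. For each $n$, the finite structure formed by $Z_k,Y_k$, $k\le n$, is isomorphic to the standard one.
\item[(A2)] For each vertex $a$, the element $c_{n+1}(a)$ restricts to $c_n(a)$, the group $Z_n$ acts simply transitively on the fibre $P_n(a)$ of $P_n$ over $a$, and restriction maps $P_{n+1}(a)$ equivariantly to $P_n(a)$.
\item[(A3)] For an arrow $r$ from $a$ to $b$, the value $\theta_n(r,p)$ is defined exactly when $p\in P_n(a)$ and $c_n(a)=c_n(b)$. The maps $\theta_n(r,\cdot)$ send $P_n(a)$ equivariantly to $P_n(b)$ and commute with restrictions.
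\item[(A4)] If $c_n(a)=c_n(b)$ and $c_{n+1}(a)\ne c_{n+1}(b)$, then each equivariant map $P_n(a)\to P_n(b)$ equals $\theta_n(r,\cdot)$ for exactly one arrow $r$.
\item[(A5)] Each element of $Y_n$ has infinitely many preimages under $c_n$.
\item[(A6)] If $n\le m$ and $c_m(a)=c_m(b)$, then each equivariant map $P_n(a)\to P_n(b)$ equals $\theta_n(r,\cdot)$ for at least $2^{m-n}$ arrows $r$.
\end{itemize}
Every structure $M(\G)$ satisfies (A1)--(A4). It also satisfies (A6) for vertices of different colours, because each element of $Z_n$ has $2^{\nu(a,b)-n}$ extensions in $Z_{\nu(a,b)}$. Hence $M(\G)\models T_Y$ for every abundant $\G$.

Conversely, let $N$ satisfy (A1)--(A4). A {\em chart} on $N$ consists of an identification of all its parts $Z_n,Y_n$ with the standard ones, respecting addition and restrictions, and of a coherent sequence of points $o_n(a)\in P_n(a)$ for each vertex $a$. Charts exist by K\"onig's lemma. Given a chart, write $(a,x)$ for $x\cdot o_n(a)$. As $Y$ is closed, each vertex gets a colour in $Y$. By (A3), each arrow gets a label, which lies in $Z$ if the ends of the arrow have the same colour. By (A4), the remaining arrows correspond bijectively to the short arrows. Thus a chart presents $N$ as $M(\G)$ for a labelled graph $\G$.

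A {\em cell} is a structure isomorphic to $M(\F)$ for a finite labelled graph $\F$. If a cell is a substructure of $M(\G)$, then by counting it contains all the sets $Z_n,Y_n$, all points over its vertices and all short arrows between its vertices. So it equals $M(\F)$ for a finite subgraph $\F\subset\G$. Every finite set $A\subset M(\G)$ lies in a smallest cell $\gen A$, and $\gen A\subset\acl(A)$.

We call a model $N$ of $T_Y$ {\em rich} if for any cells $K\subset K'$, any embedding $f:K\to N$ and any finite set $A\subset K$ there is an embedding $f':K'\to N$ with $f'|A=f|A$. Note that $f'$ need not agree with $f$ on the whole of $K$.

\begin{lemma}\label{l:rich}
Every $\aleph_1$-saturated model of $T_Y$ is rich. The structure $M_Y$ is rich, and if $Y=Z$, then so is $M(\G)$ for every abundant subgraph $\G$.
\end{lemma}

\begin{proof}
Let $N=M(\G)$ be one of these structures (in the $\aleph_1$-saturated case we choose any chart), and let $K,K',f,A$ be given. Pull the chart of $N$ back to $K$ and extend it to $K'$. Then $K=M(\F)$ and $K'=M(\F')$ for finite graphs $\F\subset\F'$, and we may regard $f$ as induced by an inclusion $\F\subset\G$. By induction, we may assume that $\F'$ is obtained from $\F$ by adding one dummy, one vertex or one long arrow.

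Suppose that $N$ is $\aleph_1$-saturated. Then $\G$ has infinitely many dummies. By (A5), it has infinitely many vertices of each colour $y\in Y$. By (A6), any two vertices of the same colour are joined by infinitely many arrows with any given label $z\in Z$. So $\F'$ embeds into $\G$ over $\F$, and we are done.

Now suppose that $\G$ is abundant. Then all colours and labels of $\F$ lie in $E$. Choose $m$ such that $A$ does not meet $Z_n\cup Y_n\cup P_n$ for $n>m$, and $\nu(a,b)\le m$ for every short arrow $(a,b,e)\in A$. A new dummy can be sent to any unused dummy of $\G$.

If the new element is a long arrow with label $z$, apply Lemma~\ref{l:move}(1) to the set of labels of $\F$. Let $\F''$ be the graph $\F'$ with this arrow relabelled by $\gamma(z)\in E$. Let the maps $\gamma_n$ act on the parts $Z_n$, on the second coordinates of points and on the labels of short arrows, and leave all other elements unchanged. This defines an isomorphism $M(\F')\to M(\F'')$ fixing $A$. By abundance, $\F''$ embeds into $\G$ over $\F$, and the composition is the required map $f'$.

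If the new element is a vertex whose colour $y$ belongs to the set $D'$ of colours of $\G$, then $\F'$ embeds into $\G$ over $\F$. If $y\notin D'$, then $Y=Z$, and we apply Lemma~\ref{l:move}(2) to the set of colours of $\F$. Let $\F''$ be the graph $\F'$ with the new vertex recoloured by $\eta(y)$. Since $\eta$ preserves the numbers $\nu(a,b)$, letting $\eta_n$ act on the parts $Y_n$ gives an isomorphism $M(\F')\to M(\F'')$ fixing $A$. We finish as before.
\end{proof}

\begin{lemma}\label{l:elem}
\begin{enumerate}
\item Every isomorphism between cells of two rich models is a partial elementary map.
\item Every rich model is $\w$-saturated.
\item If $N\subset N'$ are models of $T_Y$, then $N\prec N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider the restrictions to finite sets of the isomorphisms between cells of the two models. By richness, this family has the back-and-forth property. Hence its members are elementary.

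2. Let $N$ be rich, $A\subset N$ finite, and $x$ an element of an $\aleph_1$-saturated elementary extension $N^*$ of $N$. The cell $\gen{A\cup\{x\}}\subset N^*$ has an embedding $f$ into $N$ fixing $A$. Since $N^*$ is rich, the first statement shows that $f(x)$ realizes the type of $x$ over $A$.

3. Passing to an $\aleph_1$-saturated elementary extension of the pair $(N',N)$, we may assume that both models are rich. Each cell of $N$ is a cell of $N'$, and the first statement applies to its identity map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sat}]
By Lemmas~\ref{l:rich} and \ref{l:elem}, only superstability remains to be checked. Let $N\models T_Y$ and let $N^*\succ N$ be $|N|^+$-saturated. Choose a chart on $N$ and extend it to $N^*$. Each $x\in N^*$ lies in a substructure $N_x$ whose graph is obtained from the graph of $N$ by adding at most two vertices, one long arrow and one dummy. Up to isomorphism over $N$, there are at most $|N|+\cc$ pairs $(N_x,x)$. Such isomorphisms are directed unions of isomorphisms of cells, so they are elementary. Hence there are at most $|N|+\cc$ types over $N$, and the theory is superstable.
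\end{proof}

\section{Strong automorphisms of the structures $M_Y$}\label{s:aut}

In this section we compute the groups $\Autf_A(M)$ for $M=M_Y$. Let $\Aut^0(M)=\Aut_{\gen\emptyset}(M)$ be the group of automorphisms fixing all the sets $Z_n,Y_n$ pointwise. Consider the triples $(\sigma,\varphi,\rho)$ in which
\begin{itemize}
\item $\sigma$ is a colour-preserving permutation of $V$;
\item $\varphi:V\to Z$ is a function such that $\varphi(a)+\varphi(b)\in E$ whenever $c(a)=c(b)$;
\item $\rho$ is a family of permutations of $\w$, consisting of $\rho_J$ and of $\rho_{a,b,e}$ for $c(a)=c(b)$ and $e\in E$.
\end{itemize}

\begin{lemma}\label{l:triples}
The elements of $\Aut^0(M)$ correspond bijectively to these triples. The automorphism $(\sigma,\varphi,\rho)$ acts on $V$ by $\sigma$, on $J$ by $\rho_J$, and on points and arrows by
\begin{align*}
(a,x)&\mapsto(\sigma a,\;x+\varphi(a)|n)\qquad(x\in Z_n),\\
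(a,b,e)&\mapsto(\sigma a,\;\sigma b,\;e+(\varphi(a)+\varphi(b))|\nu(a,b)),\\
(a,b,e,i)&\mapsto(\sigma a,\;\sigma b,\;e+\varphi(a)+\varphi(b),\;\rho_{a,b,e}(i)).
\end{align*}
\end{lemma}

\begin{proof}
These formulas define a permutation of $M$ which preserves all the basic relations. Conversely, an element $g\in\Aut^0(M)$ permutes $V$ by a colour-preserving permutation $\sigma$. It maps $P_n(a)$ to $P_n(\sigma a)$ equivariantly and compatibly with restrictions, so the first formula holds for a unique function $\varphi:V\to Z$. Since $g$ preserves the transports, it changes labels as in the other two formulas. In particular, if $c(a)=c(b)$, then $g$ sends $(a,b,0,0)$ to a long arrow with label $\varphi(a)+\varphi(b)$, and this label must lie in $E$. The action of $g$ on $J$ and on the indices $i$ determines $\rho$.
\end{proof}

Let $Q=Z/E$, a vector space of dimension $\cc$ over $\IF_2$. Lemma~\ref{l:triples} allows us to define
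$$\chi:\Aut^0(M)\to Q^D,\qquad\chi(\sigma,\varphi,\rho)(d)=\varphi(a)+E,\quad\mbox{where }c(a)=d.$$
The second component of the product $(\sigma,\varphi,\rho)(\sigma',\varphi',\rho')$ is $\varphi\circ\sigma'+\varphi'$, so $\chi$ is a homomorphism.

For a finite set $A\subset M$ let $D_A\subset D$ consist of the isolated points of $Y$ and the colours of the vertices of $\gen A$.

\begin{theorem}\label{t:autf}
For every finite set $A\subset M$,
$$\Autf_A(M)=\{g\in\Aut_{\gen A}(M):\chi(g)(d)=0\mbox{ for all }d\in D_A\}.$$
This group is generated by the stabilizers $\Aut_{M(\G)}(M)$, where $\G$ runs over the abundant subgraphs with $A\subset M(\G)$.
\end{theorem}

We need an elementary fact about permutations.

\begin{lemma}\label{l:perm}
Let $\pi$ be a permutation of $\w$ fixing a finite set $F$ pointwise. Then $\pi$ is a product of two permutations, each of which fixes pointwise an infinite set containing $F$.
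\end{lemma}

\begin{proof}
Choose infinite sets $I,I',I''$ such that $I\cup\pi(I)$, $I'$, $I''$ and $F$ are pairwise disjoint. The injection equal to $\pi$ on $I$ and to the identity on $F\cup I'$ has coinfinite domain and range, so it extends to a permutation $\pi_1$. Then $\pi_1^{-1}\pi$ fixes $F\cup I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:autf}]
Let $A\subset N\prec M$. Then $N$ is algebraically closed, so it contains $\gen A$ and all points over its vertices. If $d$ is isolated in $Y$, then for some $n$ the equality $c(a)=d$ is equivalent to $c_n(a)=d|n$. It follows that $N$ has a vertex of each colour $d\in D_A$. Hence every $g\in\Aut_N(M)$ fixes $\gen A$ and has $\chi(g)|D_A=0$. This proves one inclusion.

Let $G$ be the group generated by the stabilizers mentioned in the theorem. By Theorem~\ref{t:sat}, $G\subset\Autf_A(M)$. It remains to show that $G$ contains every $g=(\sigma,\varphi,\rho)$ which fixes $\gen A$ and has $\chi(g)|D_A=0$. Let $U$ be the finite set of vertices of $\gen A$. Then $\sigma$ fixes $U$ and $\varphi$ vanishes on $U$. In the factorization
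$$g=(\sigma,0,1)(1,\varphi,1)(1,0,\rho)$$
the first two factors therefore fix $\gen A$, and so does the third. We show that each factor belongs to $G$.

Call a set $W\subset V$ {\em large} if $U\subset W$, the set $c(W)$ is dense in $Y$, and $W$ meets each colour class in an empty or infinite set. Such a set, with all long arrows between its elements and all dummies, forms an abundant subgraph $\G$ with $A\subset M(\G)$. Consequently $(\sigma',\varphi',1)\in G$ whenever $\sigma'$ is the identity and $\varphi'$ vanishes on some large set.

Lemma~\ref{l:perm}, applied in every colour class, writes $\sigma$ as a product of two colour-preserving permutations fixing large sets. So $(\sigma,0,1)\in G$.

For $d\in D$ choose $z_d\in Z$ in the coset $\chi(g)(d)$, taking $z_d=0$ for $d\in D_A$. Put $\psi(a)=z_{c(a)}$. The function $\varphi+\psi$ takes values in $E$ and vanishes on $U$. Split $V=V_1\cup V_2$ into two sets meeting each colour class in an infinite set. Next, split $D\setminus D_A=D_1\cup D_2$ so that both sets $D\setminus D_i$ are dense in $Y$. For $Y=Z$ we take two disjoint dense sets. For $Y\subset E$ we can take $D_2=\emptyset$, because the isolated points of a countable compact space are dense. For $i=1,2$ let $\varphi_i$ be the restriction of $\varphi+\psi$ to $V_i$ and $\psi_i$ the restriction of $\psi$ to $c^{-1}(D_i)$, both extended by zero. Each of these four functions is constant modulo $E$ on colour classes and vanishes on a large set. Their sum is $\varphi$, so $(1,\varphi,1)\in G$.

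Finally, apply Lemma~\ref{l:perm} to every permutation in the family $\rho$, keeping fixed the indices of the long arrows and dummies of $\gen A$. This writes $(1,0,\rho)$ as a product of two automorphisms of the same form. For each of them the fixed vertices, long arrows and dummies form an abundant subgraph $\G$ with $A\subset M(\G)$, and $M(\G)$ is fixed pointwise. So $(1,0,\rho)\in G$.
\end{proof}

The space $Z$ has no isolated points, and $\chi(g)$ vanishes on the colours of $\gen A$ whenever $g$ fixes $\gen A$. Since $\Autf_A(M)\subset\Aut_{\acl(A)}(M)\subset\Aut_{\gen A}(M)$, we obtain:

\begin{corollary}\label{c:closed}
If $Y=Z$, then $\Autf_A(M)=\Aut_{\acl(A)}(M)$ for every finite set $A\subset M$.
\end{corollary}

For $z\in Z^D$ consider the {\em translation} $t_z=(1,z\circ c,1)$. It fixes all vertices, long arrows and dummies, and it commutes with every element of $\Aut^0(M)$ on the points. Short arrows are determined by their transports, so $t_z$ is central in $\Aut^0(M)$. Also $\chi(t_z)(d)=z(d)+E$.

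Put $L_Y=\ker\chi$ and let $D^*$ be the set of those $d\in D$ which are not isolated in $Y$.

\begin{corollary}\label{c:split}
For every finite set $A\subset M$ we have $\chi(\Autf_A(M))=\{q\in Q^D:q|D_A=0\}$. The abstract group $\Autf(M)$ is isomorphic to $L_Y\times Q^{D^*}$.
\end{corollary}

\begin{proof}
The first statement holds because $t_z\in\Autf_A(M)$ whenever $z|D_A=0$. For the second, choose a linear complement $C$ to $E$ in $Z$. The translations $t_z$ with $z\in C^D$ and $z|D_\emptyset=0$ form a central subgroup of $\Autf(M)$, which $\chi$ maps isomorphically onto $\chi(\Autf(M))\cong Q^{D^*}$. By Theorem~\ref{t:autf}, $L_Y\subset\Autf(M)$.
\end{proof}

\begin{remark}
For $Y=\{0\}$ the group $\Autf(M)=L_Y$ has index $\cc$ in $\Aut^0(M)$. Nevertheless, every translation $t_z$ becomes strong in an elementary extension. Indeed, allowing labels from $E+\{0,z\}$ gives a model $M'\succ M$, in which $t_z$ is the product of the shifts by $z$ over two complementary infinite sets of vertices. Each shift fixes an elementary submodel of $M'$ by Lemma~\ref{l:elem}(3). Thus for a countable saturated structure the group $\Autf(M)$ can be strictly smaller than the kernel of the canonical homomorphism from $\Aut(M)$ to the Galois group of the theory (cf. \cite[\S4]{ICM}). By Corollary~\ref{c:closed}, this does not happen for $Y=Z$.
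\end{remark}

\section{Subgroups of small index in the groups $\Autf(M_Y)$}\label{s:index}

In this section we determine which of the structures $M_Y$ satisfy Conjecture~\ref{conj}, and deduce Theorem~\ref{main}.

\begin{theorem}\label{t:index}
For $M=M_Y$ the following conditions are equivalent:
\begin{enumerate}
\item every subgroup of index $<\cc$ in $\Autf(M)$ is $\Tau_a$-open;
\item every subgroup of index $2$ in $\Autf(M)$ is $\Tau_a$-open;
\item the set $D^*$ is finite.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) follows from the next lemma. By Corollary~\ref{c:split}, we can regard $\chi$ as a homomorphism from $\Autf(M)$ onto $Q^{D^*}$. Let $\Lambda$ be the space of linear functionals $Q^{D^*}\to\IF_2$ which vanish on all finitely supported elements.

\begin{lemma}\label{l:bad}
If $D^*$ is infinite, then $|\Lambda|=2^\cc$. For every non-zero $\lambda\in\Lambda$, the kernel of $\lambda\circ\chi$ has index $2$ in $\Autf(M)$ and contains no group $\Autf_A(M)$ with $A$ finite.
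\end{lemma}

\begin{proof}
The constant functions embed $Q$ into the quotient of $Q^{D^*}$ by the finitely supported elements. So this quotient has dimension $\cc$, and its dual $\Lambda$ has cardinality $2^\cc$.

Take $q\in Q^{D^*}$ with $\lambda(q)=1$ and a finite set $A\subset M$. Let $q'$ be obtained from $q$ by replacing with zeros its values on the finite set $D^*\cap D_A$. Then $\lambda(q')=1$, and by Corollary~\ref{c:split}, $q'=\chi(g)$ for some $g\in\Autf_A(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=M_Z$. By Theorem~\ref{t:sat}, this structure is countable, saturated and superstable. Here $D^*=E$ is infinite, so Lemma~\ref{l:bad} gives a subgroup $H$ of index $2$ in $\Autf(M)$ which contains no $\Autf_A(M)$ with $A$ finite. By Theorems~\ref{t:sat} and \ref{t:autf}, the group $\Autf_A(M)$ is generated by stabilizers of saturated elementary submodels containing $A$. So one of these stabilizers is not contained in $H$. The last statement of the theorem is Corollary~\ref{c:closed}.
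\end{proof}

The remaining implication of Theorem~\ref{t:index} is proved by the method of generic automorphisms from \cite{HHLS}. We use two known results on a Polish group $L$.
\begin{itemize}
\item Let $L$ act continuously and topologically transitively on a Polish space. Suppose that for each neighborhood $W$ of the identity, every non-empty open set contains a non-empty open set $O$ such that $WO_1\cap O_2\ne\emptyset$ for all non-empty open sets $O_1,O_2\subset O$. Then the action has a comeager orbit \cite[Proposition 3.2]{BMT}.
\item If for every $n$ the action of $L$ on $L^n$ by conjugation has a comeager orbit, then all subgroups of index $<\cc$ in $L$ are open \cite[Theorem 6.9]{KR}.
\end{itemize}

\begin{lemma}\label{l:good}
Every subgroup of index $<\cc$ in $L_Y$ contains $L_Y\cap\Aut_{\gen A}(M)$ for some finite set $A\subset M$.
\end{lemma}

\begin{proof}
The group $L=L_Y$ consists of the triples $(\sigma,\varphi,\rho)$ with $\varphi(V)\subset E$. It acts on the countable set $X=(V\times E)\sqcup R\sqcup J$, the action on the first part being $(a,x)\mapsto(\sigma a,x+\varphi(a))$. Regard $X$ as a structure with predicates for its three parts and for the colours of the pairs $(a,x)$, with the maps $(a,x)\mapsto(a,x+e)$ for $e\in E$, and with the relation
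$$\{(r,(a,x),(b,x+\ell(r))):r\mbox{ is a long arrow from $a$ to $b$},\ x\in E\}.$$
As in Lemma~\ref{l:triples}, we see that $L=\Aut(X)$. We endow $L$ with the Polish topology of pointwise convergence on $X$.

A {\em block} is a set $B=(U\times E)\cup R'\cup J'$, where $U\subset V$, $R'\subset R$, $J'\subset J$ are finite and the arrows of $R'$ have their ends in $U$. Its pointwise stabilizer $L_B$ equals $L\cap\Aut_{\gen A}(M)$ for $A=U\cup R'\cup J'$. These stabilizers form a base at the identity. So it suffices to check the hypothesis of the first result above for the action of $L$ on $L^n$.

An isomorphism between two blocks prescribes finitely many values of $\sigma$, $\varphi$ and $\rho$. Hence it extends to a triple in $L$ which differs from $(1,0,1)$ in only finitely many values. Any finite family of such triples preserves arbitrarily large blocks. Indeed, take a sufficiently large finite set $U$, finite subgroup $F\subset E$ and number $m$. Let $R'$ consist of the long arrows $(a,b,e,i)$ with $a,b\in U$, $e\in F$, $i<m$, and let $J'=\{0,\dots,m-1\}$. It follows that every non-empty open subset of $L^n$ contains a set
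$$O(B,\bar g)=\{\bar h\in L^n:h_j|B=g_j|B\mbox{ for all }j\le n\},$$
where the block $B$ is invariant under $\bar g\in L^n$ and contains any prescribed block.

It remains to prove that $L_B$ acts topologically transitively on each such set $O(B,\bar g)$. The case $B=\emptyset$ then gives topological transitivity on $L^n$. Take two subsets $O(B_1,\bar g')$ and $O(B_2,\bar g'')$ of $O(B,\bar g)$ of the same form, with $B\subset B_1\cap B_2$. Moving the vertices, arrows and dummies of $B_2$ which are not in $B$ to unused ones, we find $u\in L_B$ with $B_1\cap uB_2=B$. For each $j$ the maps $g_j'|B_1$ and $ug_j''u^{-1}|uB_2$ agree on $B$. Their union is an automorphism of the block $B_1\cup uB_2$, since every instance of a basic relation in this block lies in $B_1$ or in $uB_2$. Extending these unions to elements of $L$, we get a tuple in $O(B_1,\bar g')\cap uO(B_2,\bar g'')u^{-1}$.
\end{proof}

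To prove (3)$\Rightarrow$(1), assume that $D^*$ is finite and let $H$ have index $<\cc$ in $\Autf(M)$. Apply Lemma~\ref{l:good} to $H\cap L_Y$ and add to the resulting set $A$ a vertex of each colour from $D^*$. Then $D_A=D$, and Theorem~\ref{t:autf} gives $\Autf_A(M)=L_Y\cap\Aut_{\gen A}(M)\subset H$. This completes the proof of Theorem~\ref{t:index}.

\section{The topologies $\Tau_a$ and $\Tau_p$ on groups of strong automorphisms}\label{s:top}

In this section we show that neither of the natural topologies on $\Autf(M)$ is algebraically determined. Let $S\subset E$ be the set of sequences with at most one non-zero coordinate. It is a convergent sequence together with its limit $0$.

\begin{theorem}\label{t:rec}
The countable saturated superstable structures $M_S$ and $M_Z$ have isomorphic groups of strong automorphisms. These groups are not isomorphic as topological groups, whether both carry the topology $\Tau_a$ or both carry the topology $\Tau_p$.
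\end{theorem}

\begin{proof}
The group $L_Y$ acts faithfully on the vertices, points, long arrows and dummies. By Lemma~\ref{l:triples}, this permutation group depends only on the cardinality of $D$. Hence $L_S\cong L_Z$. Corollary~\ref{c:split} gives
$$\Autf(M_S)\cong L_S\times Q\quad\mbox{and}\quad\Autf(M_Z)\cong L_Z\times Q^\w.$$
The vector spaces $Q$ and $Q^\w$ both have dimension $\cc$, so the two groups are isomorphic.

By Theorem~\ref{t:index}, all subgroups of index $2$ are $\Tau_a$-open in the first group, but not in the second. By Corollary~\ref{c:closed}, the second group is Polish in the topology $\Tau_p$. The first is not, because a Polish subgroup of a Polish group is closed and $\Autf(M_S)$ is not closed in $\Aut(M_S)$. Indeed, it contains all translations $t_z$ with $z\in E^D$, and every translation is a pointwise limit of these. On the other hand, $t_z$ is not strong if $z(d)\notin E$ for an isolated point $d$.
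\end{proof}

The topologies are also far from being unique on a single group.

\begin{theorem}\label{t:many}
The group $\Autf(M_Z)$ has $2^\cc$ automorphisms which are discontinuous both in $\Tau_a$ and in $\Tau_p$. It admits $2^\cc$ different Polish group topologies.
\end{theorem}

\begin{proof}
Fix a non-zero $e\in E$ and let $\zeta$ be the translation by the constant function $e$. It is a central involution with $\chi(\zeta)=0$. For $\lambda\in\Lambda$ the formula $\alpha_\lambda(g)=g\,\zeta^{\lambda(\chi(g))}$ defines an endomorphism of $\Autf(M_Z)$, and $\alpha_\lambda\alpha_\mu=\alpha_{\lambda+\mu}$. So each $\alpha_\lambda$ is an automorphism.

Let $\lambda\ne0$ and let $p$ be a point moved by $\zeta$. By Lemma~\ref{l:bad}, for every finite set $A\ni p$ there is $g\in\Autf_A(M_Z)$ with $\alpha_\lambda(g)=g\zeta$, and this automorphism moves $p$. Hence $\alpha_\lambda$ is not continuous even as a map from $\Tau_a$ to the coarser topology $\Tau_p$. It follows that the Polish group topologies $\alpha_\lambda(\Tau_p)$, $\lambda\in\Lambda$, are pairwise distinct.
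\end{proof}

\section{Some Open Problems}

Our construction needs a type with continuum many extensions to strong types, so that a countable saturated model omits some of them. This cannot happen in an $\w$-categorical theory. So the following special case of Conjecture~\ref{conj}, singled out in \cite{ICM}, is not settled here.

\begin{problem}
Does Conjecture~\ref{conj} hold for all $\w$-categorical structures?
\end{problem}

Conjecture~\ref{conj} concerns subgroups of small index in $\Autf(M)$. We do not claim that the subgroups of Lemma~\ref{l:bad} are traces of subgroups of small index in $\Aut(M)$, so the following weaker statement may still be true.

\begin{problem}
Let $M$ be a countable saturated structure. Does every subgroup of index $<\cc$ in the full group $\Aut(M)$ contain $\Autf_A(M)$ for some finite set $A$?
\end{problem}

By Lemma~\ref{l:good}, for the structures $M_Y$ the abelian quotient given by $\chi$ is the only obstruction. This suggests another way to repair the conjecture.

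\begin{problem}
Let $M$ be a countable saturated stable structure. Does every subgroup of index $<\cc$ in $\Autf(M)$ contain the commutator subgroup of $\Autf_A(M)$ for some finite set $A$?
\end{problem}

\end{document}
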